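# ON THE MOMENT MAP OF A SYMPLECTIC REPRESENTATION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

In [CB1] Crawley-Boevey found the dimension of the zero fibre of the moment map of a quiver, and a numerical criterion for this map to be flat. Both questions make sense for any symplectic representation $M$ of a reductive group $G$. If $M=U\oplus U^*$, the projection to $U$ turns them into questions on the orbits in $U$. This is the setting of [CB1], [P], [Bu], [HSS1], [HSS2].

Our concern is the general case, where $M$ need not have a $G$-stable Lagrangian subspace. It includes the orthosymplectic quivers. Here Knop proved that the invariant moment map is equidimensional [K]. For the moment map itself, the results known to us deal with particular families, such as the ADHM data of the classical groups [Ch1], [Ch2]. The zero fibre may also be much smaller than in the cotangent case: for $Sp_{2n}$ acting on $\mathbb C^{2n}$ it is a point.

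We give a necessary and sufficient condition for flatness, in terms of weights and roots, valid for every $M$. We also compute the dimension of the zero fibre whenever a parity condition holds, namely the absence of Witten's anomaly. This condition is automatic if $G$ has no factor of type $C_n$, $n\geq1$. When it fails and the map is not flat, we obtain only an upper and a lower bound, both of which are attained.

We work over $\mathbb C$. Fix a connected reductive group $G$, with maximal torus $T$ and Weyl group $W$. Lie algebras are denoted by gothic letters. Let $(M,\omega)$ be a symplectic $G$-module of dimension $2m$, with weights $\pm\chi_1,\dots,\pm\chi_m$. The **moment map** is
$$\mu:M\to\mathfrak g^*,\qquad \mu(v)(\xi)=\tfrac12\,\omega(\xi v,v).$$
Let $\pi:M\to M/\!/G$ be the quotient map. Put $Y=\mu^{-1}(0)$ and $X=\pi(Y)$, with their reduced structures. For any subtorus $Z\subseteq T$ let $L_Z$ be its centralizer in $G$, and set
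$$d(Z)=\tfrac12\dim M^Z-\dim L_Z+\dim Z,\qquad d=\max_Z d(Z).$$
Thus $d(1)=m-\dim G$ and $d\geq d(T)\geq0$. The maximum is reached at the identity component of an intersection of kernels of weights, so it is a finite computation.

In Section 2 we prove that $\dim X=2d$ and we bound $\dim Y$ from above. The bound rests on the isotropy of nilpotent loci, an idea familiar for quivers from [L]. Numbers similar to $d(Z)$ occur in Duckworth's work on double cosets [D]. The main result, Theorem 2, is stated in Section 3, where it is applied to orthosymplectic quivers.

The lower bounds are proved in Section 4, by showing that some equivariant classes supported on $Y$ do not vanish. These classes are modelled on the shuffle products of [SV], [YZ]. Weyl group signs like those met below also appear in the cohomological integrality theorem of [BDIKP].

## 2. The symplectic reduction.

**2.1.** For any $v\in M$ we have $\operatorname{Ker}d_v\mu=(\mathfrak gv)^\perp$. If $v\in Y$ then $\mathfrak gv$ is isotropic. Each component of $Y$ is $G$-stable and has dimension at least
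$$2m-\dim G=m+d(1).$$
Since $\mu$ is homogeneous, no fibre has larger dimension than $Y$. Hence $\mu$ is flat if and only if $\dim Y=m+d(1)$.

A point of $M$ is **stable** if its orbit is closed and its stabilizer is finite. Stable points form an open set, on which the fibres of $\pi$ are the orbits. We use the following classical facts.

(a) For any $v\in M$ there is a cocharacter $\lambda$ of $G$ such that $\lim_{t\to0}\lambda(t)v$ exists and has a closed orbit [Bi]. The stabilizer of a point with closed orbit is reductive (Matsushima).

(b) If $Z\subseteq T$ is a subtorus, the map $M^Z/\!/L_Z\to M/\!/G$ is finite. A point of $M^Z$ has a closed $G$-orbit if and only if it has a closed $L_Z$-orbit [Lu].

The space $M^Z$ is a symplectic $L_Z/Z$-module. If $v\in M^Z$, the form $\mu(v)$ is $Z$-invariant and vanishes on $\mathfrak z$. Thus $Y^Z$ is the zero fibre of the moment map of this module.

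Let $Y_Z\subseteq Y^Z$ be the open set of points with finite stabilizer in $L_Z/Z$. It is smooth, and its tangent space at $v$ is the orthogonal of $\mathfrak l_Zv$ in $M^Z$. Hence $\omega$ has rank $2d(Z)$ on this tangent space. Since $\pi$ is constant on $L_Z$-orbits, we also have $\dim\pi(Y_Z)\leq2d(Z)$.

**2.2.** If $\omega$ has rank $2k$ on a subspace $E\subseteq M$, then $E\cap E^\perp$ has dimension $\dim E-2k$. Therefore
$$\dim E\leq m+k,\tag{2.1}$$
with equality if and only if $E$ is coisotropic.

**Lemma 1.** *Let $C\subseteq Y$ be a closed irreducible $G$-stable subvariety. There is a subtorus $Z\subseteq T$ such that the generic rank of $\omega$ on $C$ is at most $2d(Z)$, and*
$$\dim C\leq m+d(Z),\qquad\dim\pi(C)\leq2d(Z).$$
*If $C$ contains no stable point, we can take $Z\neq1$.*

*Proof:* 1. Given a subtorus $Z\subseteq T$ and a cocharacter $\lambda$ of $Z$, let $M_{\geq0}$ be the sum of the weight spaces on which $\lambda$ is non-negative. Let $p:M_{\geq0}\to M^\lambda$ be the limit map, which is linear. Put $C_{Z,\lambda}=C\cap p^{-1}(Y_Z)$.

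Fix $y\in C$, and take $\lambda$ as in (a), with limit $y_0$. The image of $\lambda$ lies in a maximal torus $Z$ of the reductive group $G_{y_0}$. Replacing $y$ by a conjugate, we may assume that $Z\subseteq T$. The centralizer of $Z$ in $\mathfrak g_{y_0}$ is $\mathfrak z$. Hence $y_0\in Y_Z$ and $y\in C_{Z,\lambda}$. If $Z=1$, then $y=y_0$ is stable.

Thus $C$ is the union of the countably many constructible sets $G\cdot C_{Z,\lambda}$. If $C$ has no stable point, those with $Z\neq1$ suffice. One of them is dense. Fix it, and fix an irreducible component $D$ of $C_{Z,\lambda}$ such that $G\cdot D$ is dense in $C$.

2\. By generic smoothness of $G\times D\to C$, a general point $y\in D$ satisfies
$$T_yC=\mathfrak gy+T_yD.$$
Since $T_yC\subseteq(\mathfrak gy)^\perp$, the form $\omega$ has the same rank on $T_yC$ and on $T_yD$. The restriction of $\omega$ to $M_{\geq0}$ is the pull-back of $\omega$ by $p$, and $p$ maps $D$ into $Y_Z$. By Section 2.1 this rank is at most $2d(Z)$. The bound on $\dim C$ follows from (2.1).

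Finally, $\pi(D)=\pi(p(D))$ is dense in $\pi(C)$ and is contained in $\pi(Y_Z)$. $\square$

**2.3.** Next we produce closed orbits in $Y$.

**Lemma 2.** *Let $Z$ have the largest dimension among the subtori with $d(Z)=d$. Then $\dim\pi(Y^Z)=2d$. Moreover, there is a point $x\in Y$ with closed orbit such that $Z$ is a maximal torus of $G_x$.*

*Proof:* Consider the $L_Z/Z$-module $M^Z$. The subtori of $T/Z$ are the groups $Z'/Z$ with $Z\subseteq Z'\subseteq T$. The number attached to $Z'/Z$ for this module is $d(Z')$, and it is smaller than $d$ if $Z'\neq Z$.

Each component of $Y^Z$ has dimension at least
$$\dim M^Z-\dim L_Z/Z=\tfrac12\dim M^Z+d.$$
By Lemma 1 it has exactly this dimension, and it contains a point $x$ which is stable for $L_Z/Z$. Hence $Y^Z/\!/L_Z$ has dimension $2d$, and so has $\pi(Y^Z)$ by (b).

The orbit $Gx$ is closed by (b). The identity component of $G_x\cap L_Z$ is $Z$, so $Z$ is a maximal torus of $G_x$. $\square$

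**Theorem 1.** *We have $\dim X=2d$ and $\dim Y\leq m+d$.*

*Proof:* Apply Lemma 1 to the components of $Y$, and use Lemma 2. $\square$

## 3. The zero fibre.

**3.1.** For any cocharacter $\lambda$ of $T$ put
$$\varepsilon_M(\lambda)=\langle\chi_1+\dots+\chi_m,\lambda\rangle\in\mathbb Z/2\mathbb Z.$$
This does not depend on the choice of the signs of the $\chi_i$. Thus $\varepsilon_M$ is additive and $W$-invariant. A root $\alpha$ is **odd** if $\varepsilon_M(\alpha^\vee)=1$. Let $r=r(G,M)$ be the number of positive odd roots.

The condition $r=0$ is the absence of the anomaly of [W]. It is also the hypothesis under which Coulomb branches are constructed in [BDFRT]. A summand of the form $U\oplus U^*$ does not affect the odd roots, because the sum of the weights of $U$ is a character of $G$.

**Lemma 3.**

*(i) A root $\alpha$ is odd if and only if the number of indices $i$ such that $\chi_i$ is a non-zero multiple of $\alpha$ is odd.*

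*(ii) The odd roots are the long roots of some simple factors of $G$ of type $C_n$, $n\geq1$.*

*(iii) If $H\subseteq G$ is a connected reductive subgroup, then $r(H,M)\leq r(G,M)$.*

*Proof:* The class $\varepsilon_M(\alpha^\vee)$ is the parity of the number of weights $\chi$, counted with multiplicity, such that $\langle\chi,\alpha^\vee\rangle$ is odd and positive. The involution $-s_\alpha$ permutes these weights, and its fixed points are the multiples of $\alpha$. So we may count only the multiples of $\alpha$.

The sum of the weight spaces with weight in $\mathbb Q\alpha$ is a symplectic module over the $SL_2$ attached to $\alpha$. Each simple module of odd dimension occurs in it with even multiplicity. Hence the weights $\chi\in\mathbb Q\alpha$ with $\langle\chi,\alpha^\vee\rangle$ even have even multiplicity. Part (i) follows.

Let $\alpha$ be odd and let $\beta$ be any root. The coroots $\beta^\vee$ and $s_\alpha\beta^\vee=\beta^\vee-\langle\alpha,\beta^\vee\rangle\alpha^\vee$ have the same image under $\varepsilon_M$. Thus $\langle\alpha,\beta^\vee\rangle$ is even. Choose a basis of the root system containing $\alpha$. Every neighbour of $\alpha$ in the Dynkin diagram is then a shorter root, joined to it by a double bond. So $\alpha$ is a long root in a factor of type $C_n$. Since these long roots are conjugate under $W$, we get (ii).

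For (iii) we may pass to a finite cover, and assume that the factors in (ii) are direct factors $Sp_{2n}$ of $G$. Let $S$ be the sum of their defining modules. It has dimension $2r$, and it has the same odd roots as $M$. Hence $\varepsilon_S=\varepsilon_M$ on the coroot lattice of $G$.

We may assume that $T$ contains a maximal torus of $H$. Any homomorphism $SL_2\to G$ lifts to the simply connected cover of the derived group. So the coroots of $H$ lie in the coroot lattice of $G$, and $r(H,M)=r(H,S)$. By (i), each positive odd root of the $H$-module $S$ is proportional to a non-zero weight of $S$. Thus $r(H,S)\leq\frac12\dim S=r$. $\square$

**3.2.** We can now state our main result.

**Theorem 2.** *Let $M$ be any symplectic representation of a connected reductive group $G$.*

*(i) The moment map is flat if and only if, for every subtorus $Z\subseteq T$,*
$$\dim M-\dim M^Z\ \geq\ 2\,(\dim G-\dim L_Z+\dim Z).$$

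*(ii) We have*
$$m+d-r\ \leq\ \dim\mu^{-1}(0)\ \leq\ m+d.$$
*In particular, $\dim\mu^{-1}(0)=m+d$ if there is no odd root.*

The condition in (i) means that $d=d(1)$.

**Corollary 1.** *If there is no odd root, then $2\dim Y=\dim M+\dim X$, and the components of $Y$ of maximal dimension are coisotropic.*

*Proof:* The equality follows from Theorems 1 and 2. On a component of dimension $m+d$ the form $\omega$ has generic rank at most $2d$, by Lemma 1. So (2.1) is an equality for its general tangent spaces. $\square$

**Remarks.** 1. For solvable groups the zero fibre is always coisotropic [CG, Theorem 1.5.7]. Corollary 1 is a partial analogue for reductive groups.

2\. Every value allowed by (ii) occurs. Take $G=Sp_{2n}$ and $M=\mathbb C^{2n}\otimes\mathbb C^{2k+1}$, with $0\leq k\leq2n$. Then $r=n$. If $Z$ fixes a subspace of $\mathbb C^{2n}$ of dimension exactly $2j$, then
$$d(Z)\leq(2k+1)j-\dim Sp_{2j}=2j(k-j),$$
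with equality when $\dim Z=n-j$. Thus $d=\lfloor k^2/2\rfloor$.

On the other hand, $Y$ consists of the linear maps $\mathbb C^{2n}\to\mathbb C^{2k+1}$ with isotropic image. It is birational to a vector bundle of rank $2nk$ over the Grassmannian of maximal isotropic subspaces. Hence
$$\dim Y=2nk+k(k+1)/2=m+d-\bigl(n-\lceil k/2\rceil\bigr).$$

**3.3.** Let us make the theorems explicit for **orthosymplectic quivers**. Fix a finite graph with vertex set $I$, possibly with multiple edges. Fix signs $\kappa_i=\pm1$, $i\in I$, such that adjacent vertices have opposite signs.

For each $i$ let $V_i$ be a space of dimension $v_i$ with a non-degenerate form, symmetric if $\kappa_i=1$ and alternating if $\kappa_i=-1$. Let $V'_i$ be a space of dimension $w_i$ with a non-degenerate form of the other type. Put
$$M=\bigoplus_{\text{edges }ij}V_i\otimes V_j\ \oplus\ \bigoplus_iV_i\otimes V'_i,\qquad G=\prod_{\kappa_i=1}SO(V_i)\times\prod_{\kappa_i=-1}Sp(V_i).$$

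Let $\mathbf C$ be the Cartan matrix of the graph. For $\beta\in\mathbb Z^I$ set $q(\beta)=\frac12\,\beta\cdot\mathbf C\beta$, and put $\nu=w+\kappa-\mathbf Cv$. Define
$$e=\max\Bigl(\ \sum_{t=1}^s\bigl(1-q(\beta_t)\bigr)-\nu\cdot\gamma-2q(\gamma)\Bigr),\qquad\gamma=\beta_1+\dots+\beta_s.$$
The maximum is over all $s\geq0$ and all non-zero $\beta_1,\dots,\beta_s\in\mathbb N^I$ such that $v-2\gamma\in\mathbb N^I$. Taking $s=0$ gives $e\geq0$.

**Corollary 2.**

*(i) The moment map is flat if and only if $e=0$. In all cases $\dim X=\dim M-2\dim G+2e$.*

*(ii) If $w_i-(\mathbf Cv)_i$ is even whenever $\kappa_i=-1$ and $v_i\neq0$, then $\dim Y=\dim M-\dim G+e$.*

*(iii) If the graph is an affine Dynkin diagram and $\nu\in\mathbb N^I\setminus\{0\}$, then the moment map is flat.*

*Proof:* Let $\pm\zeta_1,\dots,\pm\zeta_s$ be the distinct non-zero weights of a subtorus $Z$ on $\bigoplus_iV_i$. Let $\beta_t\in\mathbb N^I$ be the multiplicity of $\zeta_t$, so that $u=v-2\gamma$ is the multiplicity of the zero weight. The group $L_Z$ is the product of the classical groups attached to $u$ and of the groups $GL(\beta_{t,i})$. Counting the invariants in $M$ we get
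$$d(Z)=\tfrac12\bigl((w+\kappa)\cdot u-q(u)\bigr)-\sum_tq(\beta_t)+\dim Z.$$
We have $\dim Z\leq s$, and every family $(\beta_t)$ as above comes from a subtorus of dimension $s$. Since
$$q(u)=q(v)-2\,\gamma\cdot\mathbf Cv+4q(\gamma),$$
it follows that $d-d(1)=e$. This gives (i).

As a module over the $i$-th factor of $G$, the space $M$ is the sum of a trivial module and of $w_i+2v_i-(\mathbf Cv)_i$ copies of $V_i$. This number is always even if $\kappa_i=1$. So under the hypothesis of (ii) there is no odd root.

In case (iii) the form $q$ is non-negative. If $q(\beta_t)=0$, then $\beta_t$ has full support and $\nu\cdot\beta_t\geq1$. Thus $1-q(\beta_t)\leq\nu\cdot\beta_t$ for all $t$, and $e=0$. $\square$

For instance, let $\Gamma\subset SL_2(\mathbb C)$ be the binary octahedral or icosahedral group. The $\Gamma$-invariant ADHM data for orthogonal or symplectic instantons form a module of the above kind, whose graph is the McKay graph of $\Gamma$. Corollary 2 decides when their ADHM equations form a regular sequence.

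## 4. Proof of Theorem 2.

**4.1.** Fix a subtorus $Z\subseteq T$. Put $L=L_Z$ and $c=\dim T/Z$, and let $W_L$ be the Weyl group of $L$. Choose a cocharacter $\lambda$ of $Z$ which pairs non-trivially with each weight of $M$, and each root, that is non-trivial on $Z$. It grades $M$ and $\mathfrak g$, with $M_0=M^Z$ and $\mathfrak g_0=\mathfrak l$. Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\geq0}$.

The $P$-submodule $\mathfrak z\oplus\mathfrak g_{>0}$ of $\mathfrak g$ maps $M_{\geq0}$ into $M_{>0}=(M_{\geq0})^\perp$. Hence
$$\mu(M_{\geq0})\subseteq Q,\qquad\text{where}\quad Q=\bigl(\mathfrak g/(\mathfrak z\oplus\mathfrak g_{>0})\bigr)^*.$$
The weights of $Q$ are the roots $\alpha$ with $\langle\alpha,\lambda\rangle\geq0$, and the zero weight with multiplicity $c$.

Let $A=T\times\mathbb C^\times$, where $\mathbb C^\times$ acts with weight $1$ on $M$ and with weight $2$ on $Q$. We identify $H_A^*(M,\mathbb C)$ with $\mathbb C[\mathfrak t][\hbar]$. Given a homogeneous polynomial $\psi\in\mathbb C[\mathfrak t]^{W_L}$, set
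$$u_\psi=(2\hbar)^c\sum_{w\in W/W_L}w\Biggl(\psi\ \prod_{\langle\chi,\lambda\rangle<0}(\chi+\hbar)\ \frac{\prod_{\langle\alpha,\lambda\rangle\geq0}(\alpha+2\hbar)}{\prod_{\langle\alpha,\lambda\rangle>0}(-\alpha)}\Biggr).\tag{4.1}$$
Here $\chi$ runs over the weights of $M$, with multiplicity, and $\alpha$ runs over the roots.

**Lemma 4.** *If $u_\psi\neq0$, then $\dim Y\geq m+d(Z)-\deg\psi$.*

*Proof:* Consider the proper map
$$\rho:G\times_PM_{\geq0}\to M,\qquad[g,v]\mapsto gv.$$
Let $\mathcal Q$ be the pull-back of the bundle $G\times_PQ$ from $G/P$ to the source of $\rho$. View $\psi$ as a class in $H_G^*(G/P)=\mathbb C[\mathfrak t]^{W_L}$, and pull it back as well. We claim that
$$u_\psi=\rho_*\bigl(\psi\cdot\operatorname{eu}(\mathcal Q)\bigr),$$
where $\operatorname{eu}$ is the $A$-equivariant Euler class.

Indeed, $\rho$ is the inclusion of a subbundle in $G/P\times M$, followed by the projection to $M$. So the right hand side is the integral over $G/P$ of the product of $\psi$ with the Euler classes of $G\times_PQ$ and $G\times_P(M/M_{\geq0})$. The fixed points in $G/P$ are labelled by $W/W_L$, and the localization formula [AB] gives (4.1).

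The bundle $\mathcal Q$ has the $A$-invariant section $[g,v]\mapsto[g,\mu(v)]$, whose zero set is $\rho^{-1}(Y)$. Hence $\operatorname{eu}(\mathcal Q)$ vanishes on $\rho^{-1}(M\setminus Y)$, and $u_\psi$ restricts to zero on $M\setminus Y$.

The class $u_\psi$ lies in $H_A^{2k}(M)$, with
$$k=\deg\psi+\tfrac12(\dim M-\dim M^Z)+\dim L-\dim Z=m-d(Z)+\deg\psi.$$
The restriction $H_A^{2k}(M)\to H_A^{2k}(M\setminus Y)$ is injective if $k<\operatorname{codim}Y$. Thus $u_\psi\neq0$ implies $\operatorname{codim}Y\leq k$. $\square$

**4.2.** Call $Z$ **admissible** if $d(Z')\leq d(Z)$ for every subtorus $Z'\supseteq Z$. Let $W_Z\subseteq W$ be the group of elements which preserve $Z$. Let $f_Z\in\mathbb C[\mathfrak z]$ be the product of the non-zero linear forms among $\chi_1|_{\mathfrak z},\dots,\chi_m|_{\mathfrak z}$.

**Lemma 5.** *Suppose that $Z$ is admissible. Let $\varphi\in\mathbb C[\mathfrak z]$ be a non-zero homogeneous polynomial such that $\varphi f_Z$ is $W_Z$-invariant. Then*
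$$\dim Y\geq m+d(Z)-\deg\varphi.$$

*Proof:* The group $W_L$ fixes $\mathfrak z$ pointwise. Composing $\varphi$ with a $W_L$-invariant projection $\mathfrak t\to\mathfrak z$, we get an element $\psi\in\mathbb C[\mathfrak t]^{W_L}$ of the same degree, whose restriction to $\mathfrak z$ is $\varphi$. Put
$$f=\prod_{\langle\chi,\lambda\rangle<0}\chi,\qquad\Delta=\prod_{\langle\alpha,\lambda\rangle=0}\alpha.$$
Then $f|_{\mathfrak z}=\pm f_Z$. Up to sign, the value of $(2\hbar)^{-c}u_\psi$ at $\hbar=0$ is
$$\sum_{w\in W/W_L}w(\psi f\Delta).\tag{4.2}$$
By Lemma 4 it is enough to check that this sum is not zero. Let $\operatorname{ord}$ be the order of vanishing of a polynomial at a general point of $\mathfrak z$.

Suppose first that $w\in W_Z$. Then $w$ permutes the roots of $L$, so $w\Delta=\Delta$. Moreover $w(\psi f)$ and $\psi f$ have the same restriction to $\mathfrak z$, and it is not zero. Therefore the sum of the terms with $w\in W_Z$ has order exactly
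$$\operatorname{ord}\Delta=\dim L-\dim T.$$

Suppose now that $w\notin W_Z$. Let $Z'$ be the torus generated by $Z$ and $wZ$, so that $Z'\neq Z$. The polynomial $wf$ has one factor for each pair $\pm\chi_i$ which is non-trivial on $wZ$. The polynomial $w\Delta$ has one factor for each root which is trivial on $wZ$. Thus
$$\operatorname{ord}(wf)=\tfrac12(\dim M^Z-\dim M^{Z'}),\qquad\operatorname{ord}(w\Delta)=\dim L_{Z'}-\dim T.$$
Since $Z$ is admissible, we get
$$\operatorname{ord}w(\psi f\Delta)-\operatorname{ord}\Delta\ \geq\ d(Z)-d(Z')+\dim Z'-\dim Z\ >\ 0.$$
So these terms cannot cancel the previous ones, and (4.2) is not zero. $\square$

**4.3.** We use two choices of $\varphi$. For any rational line $\ell\subseteq\mathfrak z^*$, let $a_\ell$ be the number of indices $i$ such that $\chi_i|_{\mathfrak z}$ spans $\ell$. Let $o(Z)$ be the number of lines with $a_\ell$ odd.

**Lemma 6.**

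*(i) If $Z$ is admissible, then $\dim Y\geq m+d(Z)-o(Z)$.*

*(ii) We have $\dim Y\geq m+\frac12\dim M^T-r$.*

*Proof:* Choose a rational generator $y_\ell$ of each line $\ell$. Let $\varphi$ be the product of the $y_\ell$ with $a_\ell$ odd. Then $\varphi f_Z$ is a constant multiple of $R^2$, where
$$R=\prod_\ell y_\ell^{\lceil a_\ell/2\rceil}.$$
The finite group $W_Z$ permutes the lines and preserves the numbers $a_\ell$. So it multiplies $R$ by rational constants, which must be $\pm1$. Hence $R^2$ is invariant, and (i) follows from Lemma 5.

For (ii) take $Z=T$. It is admissible, and $d(T)=\frac12\dim M^T$. Let $\varphi$ be the product of the positive odd roots. The square of $\varphi f_T$ is $W$-invariant, so each reflection $s_\alpha$ multiplies $\varphi f_T$ by a sign.

Write $\varphi f_T=\alpha^kR'$, with $R'$ prime to $\alpha$. Then $s_\alpha R'=\pm R'$, and restricting to $\operatorname{Ker}\alpha$ shows that the sign is $+$. By Lemma 3(i) the integer $k$ is even. Thus $\varphi f_T$ is $W$-invariant, and Lemma 5 applies. $\square$

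**4.4.** We prove Theorem 2(i). If $d=d(1)$, then $\dim Y\leq m+d(1)$ by Theorem 1, so $\mu$ is flat.

For the converse, let $Z$ have the smallest dimension among the subtori with $d(Z)=d$. It is admissible. For each rational line $\ell\subseteq\mathfrak z^*$, let $b_\ell$ be the number of roots whose restriction to $\mathfrak z$ spans $\ell$. This number is even.

Let $Z_\ell\subset Z$ be the subtorus of codimension one on which $\ell$ vanishes. By the choice of $Z$,
$$a_\ell-b_\ell-1=d(Z_\ell)-d(Z)<0.$$
Hence $a_\ell\leq b_\ell$, and $a_\ell\leq b_\ell-1$ if $a_\ell$ is odd. Summing over all lines we obtain
$$d(1)-d(Z)=\sum_\ell(a_\ell-b_\ell)-\dim Z\ \leq\ -o(Z)-\dim Z.$$
Lemma 6(i) now gives
$$\dim Y\geq m+d(1)+\dim Z.$$
If $\mu$ is flat, this forces $Z=1$. Thus $d=d(1)$.

**4.5.** For part (ii) we pass to a slice, as in [CB2], [HSS1]. We include the argument, since $M$ need not be a cotangent space.

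Fix $x\in Y$ with closed orbit, and let $H$ be the identity component of $G_x$. The space $O=\mathfrak gx$ is an isotropic $H$-submodule, isomorphic to $\mathfrak g/\mathfrak h$. Choose an $H$-submodule $N$ such that $O^\perp=O\oplus N$. Then $N$ is symplectic, and $O$ is Lagrangian in $N^\perp$.

The Lagrangian complements to $O$ in $N^\perp$ form an affine space, on which the reductive group $H$ has a fixed point $F$. We get a decomposition of $H$-modules
$$M=N\oplus O\oplus F,\qquad F\simeq O^*.\tag{4.3}$$
Let $Y_N\subseteq N$ be the zero fibre of the moment map of $H$.

**Lemma 7.** *We have $\dim_xY-m=\dim Y_N-\frac12\dim N$.*

*Proof:* For $n\in N$, $y\in F$ and $\xi\in\mathfrak g$ we have
$$\mu(x+n+y)(\xi)=\omega(\xi x,y)+\mu(n+y)(\xi).$$
If $\xi\in\mathfrak h$ this is equal to $\mu(n)(\xi)$, because $F$ is $H$-stable, isotropic and orthogonal to $N$.

Let $\xi$ run over a complement to $\mathfrak h$ in $\mathfrak g$. The pairing $\omega(\xi x,y)$ between this complement and $F$ is perfect, and the other term is quadratic. By the implicit function theorem, the corresponding equations express $y$ as a holomorphic function of $n$ near $0$.

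So, if $\Sigma=x+N+F$, the germ of $Y\cap\Sigma$ at $x$ is isomorphic to the germ of the cone $Y_N$ at $0$. The action map $G\times\Sigma\to M$ is a submersion at $(1,x)$, and the inverse image of $Y$ is $G\times(Y\cap\Sigma)$. Comparing codimensions gives
$$\dim_xY=\dim O+\dim Y_N.$$
Finally, $\dim O=m-\frac12\dim N$ by (4.3). $\square$

**4.6.** We prove Theorem 2(ii). The upper bound is in Theorem 1. Take $Z$ and $x$ as in Lemma 2, and take $H$ and $N$ as in Section 4.5.

Since $Z$ is a maximal torus of $H$, we have $O^Z\simeq\mathfrak l_Z/\mathfrak z$. By (4.3),
$$\tfrac12\dim N^Z=\tfrac12\dim M^Z-\dim L_Z+\dim Z=d.$$
The summand $O\oplus O^*$ in (4.3) does not affect the odd roots of $H$. Hence Lemma 3(iii) gives
$$r(H,N)=r(H,M)\leq r.$$
Applying Lemma 6(ii) to the $H$-module $N$ we get
$$\dim Y_N\geq\tfrac12\dim N+d-r.$$
By Lemma 7 it follows that $\dim Y\geq m+d-r$. $\square$
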